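# Fusion rules and a Kazhdan–Lusztig equivalence for the Nappi–Witten vertex operator algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible weight modules of the Nappi–Witten vertex operator algebra and determine the fusion rule of every triple. We prove that category $\mathcal O$, with momenta in any monoid containing no positive integer, is a braided tensor category equivalent to category $\mathcal O$ of a quantum oscillator algebra. In this category, the fusion product of two irreducible modules can carry $L_0$-Jordan blocks of every size. Finally, we show that the category of all weight modules has no such structure: tensor products need not exist, and products of intertwining operators among irreducible modules can diverge.

## 1. Introduction

### 1.1 Setting

Let $\mathfrak g$ have basis $E,F,I,J$, with $I$ central and
$$[E,F]=I,\qquad [J,E]=E,\qquad [J,F]=-F,\qquad (E,F)=(I,J)=1.$$
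Let $\mathsf H_4$ be its affine vertex operator algebra at level one. A *weight module* is a smooth $\hat{\mathfrak g}$-module of level one on which $I_0,J_0$ are diagonalizable and $L_0$ is locally finite, with finite-dimensional joint generalized eigenspaces. We call the eigenvalue of $I_0$ the *momentum*. Intertwining operators may be logarithmic, and $i=\sqrt{-1}$.

We use the following modules from [BKRS].

- $V^\pm_{\theta,j}$ is induced from the highest-weight ($+$) or lowest-weight ($-$) Verma $\mathfrak g$-module of weight $(I,J)=(\theta,j)$.
- $L_{\theta,j}$ is the irreducible quotient of $V^+_{\theta,j}$.
- $D_{\theta,j,h}$, for $h\notin\theta(j+\mathbb Z)$, is the irreducible relaxed highest-weight module whose ground states have $I=\theta$, $J$-spectrum $j+\mathbb Z$, and $Q:=FE+IJ=h$.

Spectral flow $\sigma^\ell$ adds $\ell$ to the momentum.

### 1.2 Previous results

Bao–Jiang–Pei [BJP] and Babichenko–Kawasetsu–Ridout–Stewart [BKRS] classified the irreducible highest-weight and relaxed highest-weight modules. The paper [BKRS] poses the problems of determining the fusion rules and of deciding whether fusing irreducibles produces logarithmic modules. Adamović–Babichenko [AB] later constructed logarithmic modules by inverse reduction and screening operators, without using a fusion product. In the physics literature, D'Appollonio–Kiritsis [DK] computed three- and four-point functions for the string spectrum.

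Kazhdan–Lusztig equivalences are known for reductive Lie algebras [KL, CF], and there are related results for $\mathfrak{gl}(1|1)$ [B, CMY]. Huang's general construction of tensor structures [H] requires $C_1$-cofiniteness, which fails for the Verma modules here. To my knowledge, neither the full fusion rules of $\mathsf H_4$ nor a tensor category containing its Verma modules was known.

### 1.3 Fusion rules

On the modules $\sigma^\ell L_{\theta,j}$ ("type $L$") and $\sigma^\ell D_{\theta,j,h}$ ("type $D$"), the contragredient and the conjugation automorphism both act by
$$(\theta,j,\ell)\mapsto(1-\theta,-j,-1-\ell),\qquad (\theta,j,h,\ell)\mapsto(-\theta,-j,h+\theta,-\ell).$$

Call such a module *atypical* if $\theta\in\mathbb Z$, unless it has type $D$ with $\theta=0$. An atypical module is *negative* if $\theta\le0$ and *positive* otherwise. Conjugation exchanges the two signs. The module $\sigma^\ell L_{0,j}\cong\sigma^{\ell-1}L_{1,j}$ has two labels. Either may be used, except that in a triple of such modules we require both $\theta=0$ and $\theta=1$ to occur.

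For three such modules $M_1,M_2,M_3$, let $N$ be the dimension of the space of intertwining operators of type $\binom{M_3'}{M_1\,M_2}$. Let $r$ be the number of modules of type $D$, and put
$$m=1-\sum_p\theta_p,\qquad j=\sum_pj_p.$$

**Theorem A.** *Every irreducible weight module has type $L$ or type $D$. One has $N=0$ unless $\sum(\theta_p+\ell_p)=0$ and $j\in\mathbb Z$. Under these two conditions:*

*(a) Suppose no module is atypical. If $r\ge1$, then $N=\binom{r-1}{m}$, read as $0$ unless $0\le m<r$. If $r=0$, then $N=1$ when $m=0,\ j\ge0$ or when $m=-1,\ j\le0$, and $N=0$ otherwise.*

*(b) If exactly two modules are atypical, then $N=0$.*

*(c) If one or three are atypical, conjugate the triple if necessary so that most of its atypical members are negative. Then $N\le1$. Equality holds exactly when $0<m<r$ or $m=r=0$, and in addition*
$$\sum_{\text{type }L}j_p+\sum_{\text{type }D}h_p/\theta_p=-m.\tag{1}$$
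*If two of the modules have type $D$ with $\theta=0$, replace (1) by the equality of their parameters $h$.*

### 1.4 The tensor equivalence

Let $\hat{\mathfrak n}=\mathbb CE_0\oplus\mathfrak g\otimes t\mathbb C[t]$. Give $E_n,F_n,I_n,J_n$ the heights $2n+1,2n-1,2n,2n$. Let $\mathcal O_\lambda$ consist of the $\mathsf H_4$-modules with $I_0=\lambda$ and diagonalizable $J_0$ such that:

- each vector is killed by all elements of $U(\hat{\mathfrak n})$ of sufficiently large height;
- the $\hat{\mathfrak n}$-invariants have finite-dimensional $J_0$-eigenspaces, with eigenvalues in finitely many sets $j-\mathbb Z_{\ge0}$.

Put $s(\lambda)=(e^{2\pi i\lambda}-1)/2\pi i$. Let $\mathcal Q_\lambda$ consist of vector spaces with operators $I=\lambda$, $J$, $X$, $Y$ satisfying
$$[J,X]=X,\qquad[J,Y]=-Y,\qquad[X,Y]=s(I),$$
where $J$ is diagonalizable with the same finiteness condition. On tensor products, $I,J,X$ are primitive and
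$$\Delta Y=Y\otimes K+1\otimes Y,\qquad K=e^{2\pi iI}.$$
This is a form of the quantum oscillator algebra [CGST]. A direct calculation shows that $c=\mathrm{flip}\circ\mathcal R$ is a braiding, where
$$\mathcal R=e^{-\pi i\,I\otimes I}\,e^{2\pi i\,X\otimes Y}\,e^{2\pi i\,J\otimes I}.$$

For $P\subset\mathbb C$, let $\mathcal O_P$ and $\mathcal Q_P$ consist of finite direct sums of objects with momenta in $P$.

**Theorem B.** *Let $P\subset\mathbb C$ be an additive submonoid containing no positive integer, for example $\{\operatorname{Re}\lambda\le0\}$. There are an equivalence $G:\mathcal Q_P\to\mathcal O_P$ and natural intertwining operators $\mathcal Y=\mathcal Y_{W_1,W_2}$ of type $\binom{G(W_1\otimes W_2)}{GW_1\ GW_2}$ with the following properties.*

1. *Every intertwining operator of type $\binom{GW_3}{GW_1\ GW_2}$ is $G(\psi)\circ\mathcal Y$ for a unique morphism $\psi:W_1\otimes W_2\to W_3$.*
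2. *The product $\mathcal Y(v_1,z_1)\mathcal Y(v_2,z_2)v_3$ converges absolutely for $|z_1|>|z_2|>0$. The iterate $\mathcal Y(\mathcal Y(v_1,z_1-z_2)v_2,z_2)v_3$ converges absolutely for $|z_2|>|z_1-z_2|>0$. They agree for $z_1>z_2>z_1-z_2>0$.*
3. *$G(c)\mathcal Y_{W_1,W_2}(v_1,z)v_2=e^{zL_{-1}}\mathcal Y_{W_2,W_1}(v_2,e^{\pi i}z)v_1$.*
4. *$G(\mathbb C)=\mathsf H_4$, and $\mathcal Y_{\mathbb C,W}$ is the module vertex operator.*

These identities characterize the tensor product, associator, braiding and unit of Huang–Lepowsky–Zhang [HLZ]. Thus **$\mathcal O_P$ is a vertex-algebraic braided tensor category, and $G$ is a braided tensor equivalence.** The theorem includes the integer momenta in $P$, where the category is not semisimple.

**Corollary C.** *Let $\lambda_1,\lambda_2\in P$, $\lambda=\lambda_1+\lambda_2$, and $j=j_1+j_2$. The product $L_{\lambda_1,j_1}\boxtimes L_{\lambda_2,j_2}$ in $\mathcal O_P$ is:*

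- *$L_{\lambda,j}$, if $\lambda_1$ or $\lambda_2$ is an integer;*
- *$\bigoplus_{n\ge0}L_{\lambda,j-n}$, if none of $\lambda_1,\lambda_2,\lambda$ is an integer;*
- *in the remaining case, an indecomposable module containing each $L_{\lambda,j-n}$, $n\geq 0$, with multiplicity $n+1$, on which $L_0$ has Jordan blocks of every size.*

Some restriction on the category is unavoidable.

**Theorem D.** *(a) The modules $V^+_{\lambda_1,j_1}$ and $V^-_{\lambda_2,j_2}$ have no tensor product in the category of all weight modules.*

*(b) For every $\delta>0$, there are intertwining operators among irreducible modules $V^\pm_{\lambda,0}$ whose product, as a series in $z_2/z_1$, has radius of convergence less than $\delta$.*

All of these are chiral statements. We do not address modular transformations or the bulk theory of [DK].

## 2. Free fields and irreducible modules

We use the realization of Kiritsis–Kounnas [KK], in the manner of the Lepowsky–Wilson $Z$-algebras.

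Let $M$ be smooth of momentum $\lambda$. Suppose each vector is killed by all monomials of large degree in $I_n,J_n$, $n>0$. Then $M=\mathbb F\otimes\Omega$, where $\mathbb F$ is the Fock space of the nonzero modes of $I,J$, and $\Omega$ is the joint kernel of their positive modes. Set
$$\phi(z)=-\sum_{n\ne0}\frac{I_n}{n}z^{-n},\qquad \sum_n a_nz^{-n-1}=e^{-\phi(z)}E(z),\qquad \sum_n b_nz^{-n-1}=e^{\phi(z)}F(z).$$
Since $[J_n,\phi(z)]=z^n$ for $n\ne0$, the operators $a_n,b_n$ act on $\Omega$. Using $\phi'(z)=I(z)-\lambda/z$, one gets
$$[a_n,b_l]=(n+\lambda)\delta_{n+l,0},\qquad[J_0,a_n]=a_n,\qquad[J_0,b_n]=-b_n,\tag{2}$$
and the other brackets vanish. Conversely, a smooth module $\Omega$ for (2) defines a $\hat{\mathfrak g}$-module $\mathbb F\otimes\Omega$.

Write $a[t^{n+\lambda}]=a_n$ and $b[t^{n-\lambda}]=b_n$, and extend linearly to series. Then
$$\big[a[f],b[g]\big]=\operatorname{Res}g\,df.$$
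In this notation, spectral flow changes $\lambda$ and leaves the action on $\Omega$ unchanged.

For a module of type $L$ or $D$, put
$$\Lambda^a=t^\theta\mathbb C[[t]],\qquad \Lambda^b=\begin{cases}t^{1-\theta}\mathbb C[[t]]&\text{type }L,\\ t^{-\theta}\mathbb C[[t]]&\text{type }D.\end{cases}$$
If the module is atypical, add the constants to both spaces.

Then $\Omega$ is induced from the following module $T$ for $a[\Lambda^a]$, $b[\Lambda^b]$ and $J_0$.

- In type $L$, $T$ is one-dimensional of weight $j$.
- In type $D$, $T$ has a one-dimensional weight space for each weight in $j+\mathbb Z$. The operators $x=a[t^\theta]$ and $y=b[t^{-\theta}]$ act bijectively, with $yx=h-\theta J_0$.

All other monomials of $\Lambda^a,\Lambda^b$ act on $T$ by zero. Indeed, the induced module is the tensor product of $T$ with the Fock space of a family of nondegenerate pairs. It is therefore irreducible, and for $\lambda=\theta$ it has the required generating vector.

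**Proof of the classification in Theorem A.** Let $M$ be an irreducible weight module. The commuting operators $J_{-n}I_n$ and $I_{-n}J_n$, $n>0$, preserve weight spaces, so they have a common eigenvector $v$.

Suppose $I_l$, $l>0$, is not nilpotent on $v$. Choose $n>l$ with $I_nv=0$. The vectors $J_{-n}^{el}I_l^{en}v$, $e\ge0$, are linearly independent and have the same weight, a contradiction. The same argument applies to $J_l$. So some nonzero vector is killed by all positive modes of $I,J$. It generates $M$, and smoothness then gives the hypothesis above. Hence $M=\mathbb F\otimes\Omega$.

Now take a common eigenvector in $\Omega$ of $J_0$ and all $b_{-n}a_n$. Monomials containing only one operator from each pair $(a_n,b_{-n})$ span $\Omega$ when applied to this vector. Distinct monomials give distinct joint eigenvalues. So $\Omega$ is determined by the eigenvalues of the chosen vector, and it is the corresponding tensor product of irreducible graded modules for the individual pairs.

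For $n+\lambda\ne0$, at least one member of the pair is injective, and a non-injective member is locally nilpotent. For $n+\lambda=0$, both are bijective or both are zero.

If $a_n$ and $b_{-l}$ are injective with $n>l$, then the operators $I_{-1}^{e(n-l)}(a_nb_{-l})^e$ produce an infinite-dimensional weight space. Thus every index with injective $a_n$ is at most every index with injective $b_{-l}$. Both sets of indices are nonempty by smoothness. If they meet, $M$ has type $D$. Otherwise it has type $L$. ∎

## 3. Ward identities

Place $M_1,M_2,M_3$ at $1,0,\infty$, with local coordinates $t_1=t-1$, $t_2=t$, $t_3=1/t$. Let $R=\mathbb C[t,t^{-1},(t-1)^{-1}]$. We use three standard facts.

**(F1)** For modules strongly graded by $J_0$, evaluation at $z=1$ identifies intertwining operators of type $\binom{M_3'}{M_1M_2}$ with $\mathfrak g\otimes R$-invariant functionals on $M_1\otimes M_2\otimes M_3$. See [HLZ, Proposition 4.8], and [FB, §9.3] for the reduction to the generating currents. Strong grading means that, at fixed $J_0$, the generalized $L_0$-eigenspaces are finite-dimensional and bounded below in each class modulo $\mathbb Z$. Modules of types $L$ and $D$ have this property.

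**(F2)** Suppose a Lie algebra is a sum of subalgebras $\mathfrak a+\mathfrak b$. The $\mathfrak a$-coinvariants of the module induced from a $\mathfrak b$-module $T$ are the $\mathfrak a\cap\mathfrak b$-coinvariants of $T$. In particular, if the $M_p$ are induced from $\mathfrak g$-modules, the functionals in (F1) correspond to $\mathfrak g$-invariant functionals on the ground states.

**(F3)** For induced modules, matrix coefficients of products and of iterates reduce to ground-state coefficients, by the same formulas with coefficients in $\mathbb C[z_1^{\pm1},z_2^{\pm1},(z_1-z_2)^{-1}]$. The ground-state coefficients formally satisfy the Knizhnik–Zamolodchikov (KZ) equations [TK, HL]. For the Sugawara vector of $\mathsf H_4$, these are
$$d\tau=\tau\circ\sum_{p<q}\mathsf C_{pq}\,d\log(z_p-z_q),\qquad \mathsf C=E\otimes F+F\otimes E+I\otimes J+J\otimes I-I\otimes I.\tag{3}$$

Let $M_p=\mathbb F\otimes\Omega_p$ have momentum $\lambda_p$. A nonzero invariant functional requires $\sum\lambda_p=0$, which we now assume. Put $u=(t-1)^{\lambda_1}t^{\lambda_2}$, using principal branches in the upper half-plane. Locally,
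$$u=c_p\,t_p^{\lambda_p}u_p(t_p),\qquad u_p(0)=1,\qquad c_1=c_3=1,\quad c_2=e^{\pi i\lambda_1}.$$
For $f\in A:=uR$ and $g\in B:=u^{-1}R$, use local expansions to define
$$\mathbf a[f]=\sum_pc_p^{-1}a^{(p)}[f],\qquad \mathbf b[g]=\sum_pc_p\,b^{(p)}[g].$$
These operators act on $\mathbf\Omega=\bigotimes\Omega_p$. They commute, by the residue theorem.

**Lemma 1.** *Restriction to $\mathbf\Omega$ identifies the $\mathfrak g\otimes R$-invariant functionals with the functionals of $J_0$-weight zero that kill the images of all $\mathbf a[f]$ and $\mathbf b[g]$.*

*Proof.* Let $\mathfrak h=\operatorname{span}(I,J)$, and write $R=\mathbb C\oplus R'$. By partial fractions, $\bigotimes M_p$ is freely generated by $\mathbf\Omega$ over $U(\mathfrak h\otimes R')$. So the $\mathfrak h\otimes R$-invariant functionals $\Psi$ correspond to the weight-zero functionals on $\mathbf\Omega$.

If $w$ is killed by all positive modes of $I$, invariance and the residue theorem give
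$$\Psi(I^{(p)}(t_p)w)\,dt_p=\Psi(w)\,d\log u.$$
Applying this repeatedly, we find for $w\in\mathbf\Omega$ that
$$\Psi(E^{(p)}(t_p)w)=u_p\Psi(a^{(p)}(t_p)w),\qquad \Psi(F^{(p)}(t_p)w)=u_p^{-1}\Psi(b^{(p)}(t_p)w).$$
The stated conditions therefore say that $\Psi$ kills $(E\otimes R)\mathbf\Omega$ and $(F\otimes R)\mathbf\Omega$. This is equivalent to full invariance, because $\mathfrak h\otimes R$ normalizes $E\otimes R$ and $F\otimes R$. ∎

## 4. Proof of the fusion rules

By Lemma 1, $N$ is the dimension of the weight-zero coinvariants of $\mathbf\Omega$ under $A\oplus B$. This gives the two necessary conditions, which we now assume.

Put $\mathcal K^a=\bigoplus t_p^{\lambda_p}\mathbb C((t_p))$ and $\mathcal K^b=\bigoplus t_p^{-\lambda_p}\mathbb C((t_p))$. Write $\Lambda^a,\Lambda^b$ for the direct sums of the local spaces, and let $T=\bigotimes T_p$. Absorb the constants $c_p$ into $x_p,y_p$, which does not change $y_px_p$.

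An element of $A\cap\Lambda^a$ acts on $T$ as a linear combination of the $r$ operators $x_p$. Call this its *symbol*, and let $U$ be the space of symbols. Define $U'\subset\operatorname{span}(y_p)$ in the same way from $B\cap\Lambda^b$.

**Vanishing criterion.** *The coinvariants vanish if some symbol equals $x_p$ or $y_p$, or if a nonconstant function has symbol zero.*

To see this, write $\mathbf\Omega$ as a polynomial ring tensored with $T$. A function acts as its symbol plus a commuting, constant-coefficient derivation. In the first case this operator is bijective, because the derivation is locally nilpotent. In the second case it is a nonzero constant-coefficient derivation, so it is surjective.

**Reduction.** By (F2), if $A+\Lambda^a=\mathcal K^a$ and $B+\Lambda^b=\mathcal K^b$, the coinvariants are
$$T/(U+U')T.\tag{4}$$

Before the constants are added at atypical points, $A\cap\Lambda^a$ and $\mathcal K^a/(A+\Lambda^a)$ are $H^0$ and $H^1$ of $\mathcal O_{\mathbb P^1}(m-1)$. The symbol is evaluation at the $r$ points of type $D$. The same holds for $B$, with $m$ replaced by
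$$m'=r-1-m.$$

Finally, $T$ is free of rank one over $\mathbb C[x_p^{\pm1}]$, and also over $\mathbb C[y_p^{\pm1}]$. This has the following consequence.

$(*)$ If $U$ is a hyperplane containing no $x_p$, then $T/UT$ has one-dimensional weight spaces. Every element of $\operatorname{span}(x_p)\setminus U$ acts bijectively on it. The analogous statement holds for $U'$.

### Case (a)

Suppose $r=0$. The vanishing criterion leaves only $(m,m')=(0,-1)$ and $(-1,0)$. By the Poincaré–Birkhoff–Witt theorem, the coinvariants are then $T$ tensored with a polynomial ring in one $b$-mode, or one $a$-mode, respectively. Their weights are $j-\mathbb Z_{\ge0}$, or $j+\mathbb Z_{\ge0}$, each occurring once.

Suppose $r\ge1$. The criterion applies if $m\ge r$ or $m'\ge r$. Otherwise (4) holds, with $\dim U=m$ and $\dim U'=m'$. If $m=0$ or $m'=0$, then $N=1$ by $(*)$.

There remains $r=3$, $m=m'=1$. Here $U=\mathbb Cx$ and $U'=\mathbb Cy$, where all coefficients of $x$ and $y$ are nonzero. A weight space of $T/xT$ is the space of sections of some $\mathcal O(d)$ on the projective line $x=0$, with the three points $x_p=0$ removed. The operator $y$ maps degree $d+1$ to degree $d$.

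Since each $y_p$ is bijective, $y$ raises the pole order at each removed point by exactly one. It is therefore injective. Its cokernel can be computed on sections of bounded, sufficiently large pole order, where the dimensions of target and source differ by $3-1$. Thus $N=2$.

### Case (b)

The third module has type $D$ with $\theta=0$. The constant function $1\in A$ has symbol $x_p$ at that point, so $N=0$.

### Case (c)

*Three negative modules.* By our labelling convention, some $\theta_p\le-1$. The vanishing criterion applies to the global function $t_p^{\theta_p}$. Also $m>r$, so the theorem predicts $N=0$.

*One negative module, and two of type $D$ with $\theta=0$.* Number the latter $2,3$. Here $m\ge r-1$, so the criterion leaves only $m=r-1$. Then (4) holds, and $B\cap\Lambda^b$ consists of the constants. Thus $x_2+x_3\in U$ and $U'=\mathbb C(y_2+y_3)$. On $T/UT$ we have $x_2(y_2+y_3)=h_2-h_3$. The claim follows from $(*)$.

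*The remaining cases.* There is either one negative module and two with nonintegral $\theta$, or two negative modules and one positive module. Modulo constant functions,
$$A\cap\Lambda^a=H^0(\mathcal O(m-1)).$$
So $N=0$ if $m\ge\max(r,1)$.

Adding constants enlarges $\Lambda^b$ by one dimension at each negative point. Hence $B\cap\Lambda^b$ has dimension at least $r-m$ modulo constant functions. The criterion gives $N=0$ if $m<0$ or $m=0<r$. We may therefore assume that $0<m<r$ or $m=r=0$.

Now $A+\Lambda^a=\mathcal K^a$. We claim that also $B+\Lambda^b=\mathcal K^b$. By Serre duality, a functional on $\mathcal K^b$ killing $B+\Lambda^b$ is given by a form $\eta\in A\,dt$. Its residues at the atypical points vanish.

It follows that $\eta=df$ for some $f\in A$. This is clear if all exponents are integral. Otherwise, subtract exact forms to remove the pole at the atypical point, move the other two points to $0,\infty$, and use that $t^\mu dt$ is exact for $\mu\notin\mathbb Z$. Orthogonality to $\Lambda^b$ says that $f\in\Lambda^a$ has symbol zero. As $m\le r$, the function $f$ is constant. This proves the claim.

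So (4) applies. A function $g\in B\cap\Lambda^b$ with symbol zero pairs trivially with $A+\Lambda^a=\mathcal K^a$, and so is constant. Hence $\dim U'\ge r-m$. It follows that $U'=U^\perp$ for the nondegenerate pairing $[x_p,y_q]=\theta_p\delta_{pq}$. If $r=0$, this finishes the proof.

For $r>0$, choose dual bases $x^{(e)},y^{(e)}$, with $U$ spanned by the first $m$ of the $x^{(e)}$. The operator
$$\sum_py_px_p/\theta_p=\sum_ey^{(e)}x^{(e)}$$
acts on the weight-zero part of $T$ by the left side of (1). It is congruent to $-m$ modulo $(U+U')T$. Thus (1) is necessary.

Suppose (1) holds and $m=r-1$. Then $y^{(r)}x^{(r)}=0$ in weight zero of $T/UT$, and $(*)$ gives $N=1$. If instead $m=1$, apply the same argument to $x^{(1)}y^{(1)}$ on $T/U'T$. Since $r\le3$, there are no other cases. Theorem A is proved. ∎

## 5. The universal intertwining operator

We first define $\mathcal Y$ at nonintegral momenta, normalized by twisted periods. Such periods are a classical source of KZ solutions [SV]. The main step is to show that this normalization extends holomorphically to nonpositive integer momenta and remains universal there.

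### 5.1 The functor $G$

For an integer $k\ge0$, put $\mathcal D_k=(\mathbb C\setminus\mathbb Z)\cup\{-k\}$. Let $\mathbb F_k$ be the Fock space generated by $I_{-n},J_{-n},a_{-n}$ for $n\ge1$, and by $b_{-n}$ for $n\ge0$, $n\ne k$. For $\lambda\in\mathcal D_k$ and $W\in\mathcal Q_\lambda$, define
$$G^k(W)=\mathbb F_k\otimes W,\qquad b_{-k}=Y,\qquad a_k=\frac{k+\lambda}{s(\lambda)}X.$$
The last coefficient is holomorphic and nonzero on $\mathcal D_k$, and equals $1$ at $\lambda=-k$.

The change of generators in §2 preserves height. A vector is $\hat{\mathfrak n}$-invariant exactly when all new generators of positive height kill it. All pairs defining $\mathbb F_k$ are nondegenerate. The algebraic Stone–von Neumann theorem therefore shows that $G^k:\mathcal Q_\lambda\to\mathcal O_\lambda$ is an equivalence. The finiteness conditions match, since the $\hat{\mathfrak n}$-invariants are $\ker X$ and $W$ is filtered by the spaces $\ker X^n$.

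For $\lambda\notin\mathbb Z$ we have $W=\mathbb C[Y]\otimes\ker X$. Hence, canonically and independently of $k$,
$$G^k(W)=\bigoplus_jV^+_{\lambda,j}\otimes(\ker X)_j.\tag{5}$$
Define $G=G^{-\lambda}$ at nonpositive integers $\lambda$, and $G=G^0$ at nonintegers. Let $\pi:G^k(W)\to W$ be the projection onto the Fock vacuum.

Let $d$ be the mode degree on $\mathbb F_k$, and let $J$ act on the factor $W$. Then
$$L_0=d+\lambda J+\tfrac12(\lambda-\lambda^2)+b_{-k}a_k.\tag{6}$$
For nonintegral $\lambda$, this follows from (5).

To extend (6), let $Z$ be a graded space with the finiteness property of §1.4 and an operator $\xi$ of degree one. Put
$$\operatorname{Ind}Z=\mathbb C[Y]\otimes Z,\qquad X=s(\lambda)\partial_Y+\xi.$$
These modules form holomorphic families in $\lambda$, so (6) holds for them by continuity. Every $W$ is functorially a quotient of one, by taking $Z=W$ and $\xi=X$. Hence (6) holds in general.

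Dually, every $W$ embeds in a module $\operatorname{Coind}Z$. Here $\operatorname{Coind}$ is right adjoint to restriction to graded $\mathbb C[Y]$-modules. Explicitly, $\operatorname{Coind}Z=\bigoplus_{n\ge0}Ze_n$, where $e_n$ has weight $-n$ and $Xe_n=e_{n-1}$.

At fixed $J_0$, the operator
$$\mathcal N=d-kJ$$
is bounded below and has finite-dimensional eigenspaces, because $d\ge J_0-J$. By (6), this proves strong grading at $\lambda=-k$. A nonintegral $\lambda\in P$ is either negative rational or not rational. In both cases strong grading follows from (5), since the lowest conformal weight of $V^+_{\lambda,j}$ is $\lambda j$ plus a constant.

### 5.2 Nonintegral momenta

Write $s_p=s(\lambda_p)$ and $K_p=e^{2\pi i\lambda_p}$. Let $Y_p$ denote $Y$ acting on the $p$th factor alone. Take Verma modules $W_p=\mathbb C[Y_p]w_p$ of highest weight $j_p$.

The ground states of $GW_p$ form the $\mathfrak g$-module $\mathbb C[y_p]$, with $F=y_p$, $E=\lambda_p\partial_p$, and $J=j_p-y_p\partial_p$. Thus
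$$\mathsf C_{pq}=e_{pq}+(\lambda_py_q-\lambda_qy_p)(\partial_p-\partial_q),\qquad e_{pq}=\lambda_pj_q+\lambda_qj_p-\lambda_p\lambda_q.\tag{7}$$

For two or three real points $z_1>z_2>\cdots$, put
$$u=\prod_p(t-z_p)^{\lambda_p},\qquad\omega_p=\frac{u\,dt}{t-z_p}.$$
Let $\gamma_p$ be the loop that goes straight to $z_p$ from a base point in the upper half-plane, circles it counterclockwise, and returns. Set
$$\langle Y_p,\eta\rangle=\frac1{2\pi i}\int_{\gamma_p}\eta.$$

The kernel of $X$ in $\bigotimes W_p$ is the symmetric algebra on the forms $S=\sum\alpha_pY_p$ with $\sum\alpha_ps_p=0$. For these forms, $\langle S,\cdot\rangle$ kills twisted exact forms. Define an algebra map
$$\Pi_z:\mathbb C[y]\otimes\ker X\to\mathbb C[y_1,y_2,\dots],\qquad y\mapsto\sum_py_p,\quad S\mapsto\sum_p\langle S,\omega_p\rangle y_p.$$
It is a $\mathfrak g$-map, because $\sum\lambda_p\omega_p=du$. Also put
$$\nu(z)=\prod_{p\ne q}(z_p-z_q)^{\lambda_qj_p}\prod_{p<q}(z_p-z_q)^{-\lambda_p\lambda_q},$$
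where negative numbers have argument $\pi$.

Now take two points $z,0$, and suppose $\lambda_1,\lambda_2,\lambda=\lambda_1+\lambda_2\notin\mathbb Z$. Then $\ker X=\mathbb C[S]$, where $S=s_2Y_1-s_1Y_2$. At $z=1$, put $\omega_0=\omega_1-\omega_2=u\,dt/(t(t-1))$. Euler's integral and the reflection formula give, by analytic continuation,
$$\langle S,\omega_0\rangle=-s_1s_2\int_0^1\omega_0=\frac{s(\lambda)}\kappa,\qquad \kappa=e^{-\pi i\lambda_1}\frac{\Gamma(1-\lambda_1)\Gamma(1-\lambda_2)}{\Gamma(1-\lambda)}.\tag{8}$$
Consequently
$$\Pi_z(S)=z^\lambda\frac{s(\lambda)}{\lambda\kappa}(\lambda_2y_1-\lambda_1y_2),\tag{9}$$
and $\Pi_z$ is invertible. Note that $\kappa$ is finite and nonzero whenever $\lambda_1,\lambda_2,\lambda$ avoid the positive integers.

Using (F2) on each summand of (5), **define $\mathcal Y$ to have ground-state component $\nu(z)\Pi_z^{-1}$.** By (9), the powers of $z$ agree with the conformal weights. Direct sums give a natural definition for all modules at these momenta.

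### 5.3 Extension to integer momenta

Fix $k_1,k_2,k\ge0$, and consider the domain
$$\mathcal D=\{(\lambda_1,\lambda_2):\lambda_p\in\mathcal D_{k_p},\ \lambda_1+\lambda_2\in\mathcal D_k\}.$$
Take $W_p=\operatorname{Ind}Z_p$, and use the functors $G^{k_1},G^{k_2},G^k$.

For an intertwining operator into $G^k(W)$, let $\Phi$ be its component between the spaces $\Omega$, evaluated at $z=1$. Lemma 1 becomes
$$a[f_\infty]\Phi=\Phi\,\mathbf a[f],\qquad b[g_\infty]\Phi=\Phi\,\mathbf b[g].\tag{10}$$
Here $f_\infty,g_\infty$ are the expansions in descending powers of $t$, and the bold operators now involve only the two finite points. Put $\beta=b_0^{(1)}$.

**Lemma 2.** *Every matrix coefficient is determined by the vectors $\pi\Phi(\beta^n\zeta_1\otimes\zeta_2)$, $\zeta_p\in Z_p$, through finite linear formulas that are holomorphic in families over $\mathcal D$. If $W=\operatorname{Coind}Z$, the projections of these vectors to $Z$ suffice.*

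*Proof.* The proof of Lemma 1 removes the modes of $I,J$. We have $\pi a_n=0$ for $n<0$, and $\pi b_n=\delta_{n,-k}Y\pi$ for $n\le0$.

For $n\ge0$, choose $f\in A$ with $f_\infty=t^{n+\lambda}+O(t^{\lambda-1})$. For $n\ge1$, choose $g\in B$ with $g_\infty=t^{n-\lambda}+O(t^{-\lambda})$. By (10) and induction on the number of annihilation operators applied to the output, all coefficients reduce to $\pi\Phi$. This includes the operator $a_k$, so in the coinduced case they reduce to its projection to $Z$.

Next use the functions with $f=O(t^{\lambda-1})$ or $g=O(t^{-\lambda})$ at infinity. By partial fractions, their creation parts at $0,1$, together with $\beta$, span all creation operators. Induction on the number of creation operators finishes the proof. ∎

Let $f$ be the product of $u$ and a polynomial such that $f=t^{k+\lambda}+O(t^{\lambda-1})$ at infinity. With $Y=K_2Y_1+Y_2$, define
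$$\omega=\frac{\kappa S}{s(\lambda)}\,\omega_0+\frac{Y}{k+\lambda}\,df.\tag{11}$$
This is a one-form with coefficients in $\operatorname{span}(Y_1,Y_2)$.

Let $\mathrm{ev}_\omega$ be the algebra homomorphism on polynomials in the $b_{-n}^{(p)}$, $n\ge0$, defined by
$$c_p\,b^{(p)}[g]\longmapsto\operatorname{Res}_{t_p=0}g\,\omega.$$
Put $r_p=c_p\,\mathrm{ev}_\omega(b^{(p)}_{-k_p})$.

**Lemma 3.** *At nonintegral momenta, let $q$ be a polynomial in these modes, and let $\zeta_p\in Z_p$ have weight $j_p$. The operator $\mathcal Y$ satisfies*
$$\pi\Phi(q\,\zeta_1\otimes\zeta_2)=\mathrm{ev}_\omega(q)\,\exp\Big(\sum_p\frac{r_p-Y_p}{s_p}\,\xi_p\Big)\,e^{\pi i\lambda_1j_2}\,\zeta_1\otimes\zeta_2.\tag{12}$$

*Proof.* First suppose $\xi_1=\xi_2=0$. Let $\pi_0$ be the projection onto the highest-weight vectors in (5). Let $\omega'$ be the first summand of (11).

For $g=O(t^{-\lambda})$, the map $\pi_0\Phi$ kills the image of $\mathbf b[g]$. So does $\mathrm{ev}_{\omega'}$, by the residue theorem. On $\beta^n$, both give $(\kappa S/s(\lambda))^n$, apart from the factor $e^{\pi i\lambda_1j_2}\zeta_1\otimes\zeta_2$. Hence they agree on all $q$, up to that factor.

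On the target,
$$\pi=\sum_n\frac{Y^n\,\pi_0\,a_k^n}{(k+\lambda)^n\,n!},$$
and (10) gives $\pi_0a_k^n\Phi=\pi_0\Phi\,\mathbf a[f]^n$. The operator $\mathbf a[f]$ kills $\zeta_1\otimes\zeta_2$, and it differentiates $q$ in the direction $df$. Taylor's formula proves (12) in this case.

In general, $\zeta^0=e^{-Y\xi/s}\zeta$ is a highest-weight vector, and
$$\zeta=\sum_n\frac{Y^n(\xi^n\zeta)^0}{s^n\,n!}.$$
Apply the first case, with $Y$ acting on the $p$th input as $b^{(p)}_{-k_p}$. The increase of $j_2$ by $n$ contributes $c_2^n$, which cancels the factor $c_2^{-n}$ in $\mathrm{ev}_\omega$. Summing gives (12). ∎

**Lemma 4.** *The coefficients of $\omega$ and the quotients $(r_p-Y_p)/s_p$ are holomorphic on $\mathcal D$. Moreover, $\mathrm{ev}_\omega(\beta)\equiv\kappa Y_1\pmod Y$ throughout $\mathcal D$.*

*Proof.* The only possible pole of (11) is a simple pole along $\lambda=-k$. Since $s(\lambda)=s_1K_2+s_2$, we have $S=-s_1Y$ there. So we must show that $df=\kappa s_1\omega_0$ on this line.

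On the line, $f=1+O(t^{-k-1})$. Hence the polynomial $df/\omega_0$ is bounded at infinity, and equals a constant $C$. For $0<\operatorname{Re}\lambda_1<1$,
$$1=f(\infty)-f(1)=C\int_1^\infty\omega_0=C\,\frac{\Gamma(\lambda_1)\Gamma(1-\lambda)}{\Gamma(1-\lambda_2)}.$$
The reflection formula gives $C=\kappa s_1$. By analytic continuation, the pole cancels along the whole line.

By (8), $\langle S,\omega\rangle=S$. If $\lambda_1=-k_1$, the left side is $s_2\operatorname{Res}_{t=1}\omega=s_2r_1$, and the right side is $s_2Y_1$. Thus $r_1=Y_1$ on this line. Likewise $r_2=Y_2$ on $\lambda_2=-k_2$. These lines are the only zeros of $s_1,s_2$ in $\mathcal D$, and the zeros are simple.

Finally, $S\equiv s(\lambda)Y_1\pmod Y$, so $\omega\equiv\kappa Y_1\omega_0\pmod Y$. ∎

By Lemmas 2–4, all matrix coefficients of $\mathcal Y(\cdot,1)$ extend holomorphically to $\mathcal D$. Each invariance identity in (F1) involves finitely many coefficients, so it persists. We obtain intertwining operators for induced modules at all momenta in $P$.

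Their dependence on $z$ is given by conjugation with $z^{L_0}$, so it is holomorphic in the momenta by (6). Formula (12) also allows the operators $\xi_p$ to vary holomorphically.

### 5.4 Naturality and universality

We first check naturality for an arbitrary morphism $\operatorname{Ind}Z'\to\operatorname{Ind}Z$ in the $p$th argument.

If $\lambda_p\notin\mathbb Z$, conjugation by $e^{Y\xi/s_p}$ extends the morphism holomorphically to nearby momenta. Naturality follows by continuity.

If $\lambda_p=-k_p$, the morphism is a locally finite sum $\sum Y^n\otimes\psi_n$, with each $\psi_n$ commuting with $\xi$. The maps $1\otimes\psi_n$ extend to nearby momenta, after shifting gradings. Naturality for multiplication by $Y$ follows from Lemma 2, formula (12), and $r_p=Y_p$.

Every module has a functorial presentation by induced modules, and $G$ and $\otimes$ are exact. So $\mathcal Y$ extends uniquely to a natural family on $\mathcal Q_P$.

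**Proof of Theorem B(1).** Both $\operatorname{Hom}(W_1\otimes W_2,W_3)$ and the space of intertwining operators are left exact in each variable. We may therefore assume that $W_p=\operatorname{Ind}Z_p$ for $p=1,2$, and $W_3=\operatorname{Coind}Z$. Consider
$$\operatorname{Hom}(W_1\otimes W_2,W_3)\longrightarrow\{\text{intertwining operators}\}\longrightarrow\operatorname{Hom}_{\rm graded}(\mathbb C[\beta]\otimes Z_1\otimes Z_2,Z).$$
The second arrow is injective by Lemma 2.

The first space consists of the graded $\mathbb C[Y]$-linear maps $W_1\otimes W_2\to Z$. Since $\kappa\ne0$, Lemma 4 gives
$$\mathbb C[Y_1,Y_2]=\mathbb C[Y,\mathrm{ev}_\omega(\beta)].$$
The exponential in (12) is a graded $\mathbb C[Y_1,Y_2]$-linear automorphism. So (12) carries a basis of $\mathbb C[\beta]\otimes Z_1\otimes Z_2$ to a $\mathbb C[Y]$-basis of $W_1\otimes W_2$. The composite is therefore bijective, and hence so is the first arrow. ∎

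## 6. Associativity, braiding and unit

Write $\lambda_{23}=\lambda_2+\lambda_3$, and similarly for other sums. Put $z_3=0$.

### 6.1 Associativity at nonrational momenta

Suppose that none of $\lambda_1,\lambda_2,\lambda_3,\lambda_{12},\lambda_{23},\lambda_{123}$ is rational. It suffices to treat Verma modules. We show that the product and the iterate both have ground-state component $\nu\Pi_z^{-1}$, formed with three points.

Differentiating in the $z_q$ gives, modulo exact forms in $t$,
$$d_z\omega_p\equiv\sum_{q\ne p}\lambda_q(\omega_p-\omega_q)\,d\log(z_p-z_q).$$
Checking on algebra generators and using (7), we get
$$d\Pi_z=-\sum_{p<q}(\mathsf C_{pq}-e_{pq})\,\Pi_z\,d\log(z_p-z_q).$$
Thus $\nu\Pi_z^{-1}$ solves (3) wherever $\Pi_z$ is invertible.

For the product, use the following generators of $\ker X$:
$$S_{\rm in}=s_3Y_2-s_2Y_3,\qquad S_{\rm out}=s(\lambda_{23})Y_1-s_1(K_3Y_2+Y_3).$$
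The chain $\gamma_3+K_3\gamma_2$ is a single loop around both $z_2$ and $z_3$. Hence $\Pi_z(S_{\rm out})$ is holomorphic at $z_2=0$. Its value there is the two-point expression for the variables $(y_1,y_2+y_3)$.

Rescaling $t$ by $z_2$ shows that $z_2^{-\lambda_{23}}\Pi_z(S_{\rm in})$ is also holomorphic at $z_2=0$. Its value is $(e^{\pi i}z_1)^{\lambda_1}$ times the two-point expression for $(y_2,y_3)$ at $z=1$.

So $\Pi_z$ is invertible near $z_2=0$, and hence everywhere by its differential equation. The $S_{\rm in}^n$-component of $\nu\Pi_z^{-1}$ is $z_2^{e_{23}-n\lambda_{23}}$ times a power series in $z_2$. Its leading term is the composite of the two ground-state maps defining the product. Indeed, the extra factor $(e^{\pi i}z_1)^{-n\lambda_1}$ is exactly the change in the outer normalization $\nu$ caused by the intermediate highest weight $j_2+j_3-n$.

The eigenvalues of $\mathsf C_{23}$ are $e_{23}-n\lambda_{23}$, and no two differ by a nonzero integer. A formal solution of (3) is therefore determined by its leading term. So the product equals $\nu\Pi_z^{-1}$.

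For the iterate, let $z_1-z_2\to0$, and use
$$S_{\rm in}=s_2Y_1-s_1Y_2,\qquad S_{\rm out}=s_3(K_2Y_1+Y_2)-s(\lambda_{12})Y_3.$$
The same argument applies. The extra factor is now $z_2^{-n\lambda_3}$, which again matches $\nu$.

On each finite-dimensional weight space, these are Frobenius series of a nonresonant Fuchsian equation. They converge in the stated domains, with geometric bounds that are uniform on compact sets of the present parameters. By (F3), convergence, these bounds, and the equality hold for all matrix coefficients. Only finitely many intermediate Verma summands contribute to a given coefficient, since the output highest weight bounds $n$.

### 6.2 Associativity in general

By naturality, we may take $W_p=\operatorname{Ind}Z_p$. Replace each $\lambda_p$ by $\lambda_p+\varepsilon$. For each of the six momenta, keep the integer $k$ used to define $G$ at $\varepsilon=0$.

Choose $\delta>0$ so that, for $|\varepsilon|\le\delta$, each momentum stays in its set $\mathcal D_k$ and the nonintegral ones stay nonintegral. By avoiding countably many values of $\delta$, we can also make all six momenta nonrational on the circle $|\varepsilon|=\delta$.

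We have $W_1\otimes W_2\cong\operatorname{Ind}(W_1\otimes Z_2)$ holomorphically in $\varepsilon$, and similarly for $W_2\otimes W_3$. By §5.3, all four intertwining operators are therefore holomorphic on the disc.

Fix a matrix coefficient of the product or the iterate, and a point of its stated domain. Expand it over the eigenspaces of $\mathcal N$ in the intermediate module. If the intermediate momentum is nonintegral at $\varepsilon=0$, split further by highest weight in (5). These projections are holomorphic in $\varepsilon$ and have finite rank at fixed $J_0$. Each term is thus holomorphic on the disc. At $\varepsilon=0$, this expansion refines the expansion by conformal weight.

On each Verma summand, $\mathcal N$ is the mode degree plus a constant. By §6.1, on the boundary circle the terms are bounded by $C\rho^{\operatorname{Re}\mathcal N}$, with $C$ and $\rho<1$ independent of $\varepsilon$. By the maximum principle, the same bounds hold on the whole disc.

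Both series therefore converge absolutely and uniformly on the disc. In their common real domain, their sums agree on the circle, and hence at $\varepsilon=0$. This proves Theorem B(2).

### 6.3 Braiding

By naturality and continuity, it suffices to treat Verma modules with $\lambda_1,\lambda_2,\lambda\notin\mathbb Z$.

Interchange the factors and replace $z$ by $e^{\pi i}z$. By (8) and (9), $\Pi_z(S)$ is multiplied by $K_2$. The scalar $\nu$ is multiplied by $e^{2\pi ij_1\lambda_2-\pi i\lambda_1\lambda_2}$. So the $S^n$-component of the ground-state map is multiplied by
$$e^{2\pi ij_1\lambda_2-\pi i\lambda_1\lambda_2}K_2^{-n}.$$

Conjugation by $\mathcal R$ fixes $Y_2$ and sends $Y_1$ to $K_2^{-1}(Y_1+(K_1-1)Y_2)$. It therefore sends $S$ to $K_2^{-1}S$. Thus $\mathcal R$ acts on $S^nw_1\otimes w_2$ by the same scalar. This proves Theorem B(3).

### 6.4 Unit

In (12), take $\lambda_1=j_1=0$, $Z_1=\mathbb C$ and $k=k_2$, and work modulo $Y_1$. For nonintegral $\lambda_2$ we get $\omega=Y_2t^{k+\lambda_2-1}dt$, so $r_2=Y_2$. Hence the exponential in (12) is the identity. By continuity, this also holds at $\lambda_2=-k$.

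The module endomorphism $\mathcal Y(\mathbf1,z)$ thus fixes the generating space $Z_2$, so it is the identity. Naturality extends this to every $W$, and the Jacobi identity identifies $\mathcal Y_{\mathbb C,W}$ with the module vertex operator. Theorem B is proved. ∎

### 6.5 Proof of Corollary C

Under $G$, the module $L_{\lambda,j}$ corresponds to a Verma module if $\lambda\notin\mathbb Z$, and to a one-dimensional module if $\lambda\in\mathbb Z$. This gives the first two cases.

In the third case, $s(\lambda)=0$ and $s_1\ne0$. Therefore
$$W_1\otimes W_2=\mathbb C[Y,Y_1],\qquad X=s_1\,\partial/\partial Y_1,$$
where the derivative is taken at fixed $Y$. The endomorphism ring is the local ring $\mathbb C[[YX]]$, so the module is indecomposable.

Its space of weight $j-n$ has dimension $n+1$, and $YX$ acts there as a single nilpotent Jordan block. By (6), $YX$ is the nilpotent part of $L_0$. ∎

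## 7. Proof of Theorem D

**(a)** Let $T$ be the tensor product of the two ground-state $\mathfrak g$-modules. Each weight space has a basis $F^{a+n}v_1\otimes E^{b+n}v_2$, $n\ge0$. The Casimir $Q$ sends the $n$th vector to the next one plus a combination of earlier ones. So each weight space is free of rank one over $\mathbb C[Q]$.

The quotient $T_n=T/Q^nT$ has weight spaces of dimension $n$. Let $M_n$ be the contragredient of the module induced from the graded dual of $T_n$. It is a weight module with ground states $T_n$, whose conformal weight does not depend on $n$. By (F2), the quotient map $T\to T_n$ extends to an intertwining operator into $M_n$.

A tensor product would map to every $M_n$, with image containing $T_n$. One of its weight spaces would then have dimension at least $n$ for every $n$, which is impossible.

**(b)** Suppose that $\lambda_1,\lambda_2,\lambda_3$ and $\lambda=\lambda_{123}$ are nonintegral, and that $\lambda_{23}$ is not rational. We use intertwining operators of types
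$$\binom{V^+_{\lambda,0}}{V^-_{\lambda_1,0}\ \ V^+_{\lambda_{23},0}},\qquad \binom{V^+_{\lambda_{23},0}}{V^+_{\lambda_2,0}\ \ V^+_{\lambda_3,0}}.$$
All these modules are irreducible. The ground states of $V^-_{\lambda_1,0}$ are $\mathbb C[x]$, with $E=x$, $F=-\lambda_1\partial_x$ and $J=x\partial_x$.

Define the inner operator by the $\mathfrak g$-map $y_p\mapsto\lambda_py/\lambda_{23}$. Define the outer one by its highest-weight coefficient $\exp(\lambda_1\partial_x\partial_y)|_0$. This functional has weight zero and kills the image of $F$, so it defines a $\mathfrak g$-map to the irreducible Verma module.

Put $z_1=1$ and $z_2=z$. The highest-weight coefficient of the product is a formal solution of (3), with values in functionals on $\mathbb C[x,y_2,y_3]$. Its leading term determines it, since $\lambda_{23}\notin\mathbb Q$. Here $\mathsf C_{23}$ is given by (7), and
$$\mathsf C_{12}=-\lambda_1\lambda_2+xy_2-\lambda_1\lambda_2\partial_x\partial_2-\lambda_1y_2\partial_2+\lambda_2x\partial_x.$$

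Substitute the Gaussian functional
$$C(z)\exp\Big(\partial_x\big(w(z)\partial_2+(\lambda_1-w(z))\partial_3\big)\Big)\Big|_0.$$
Equation (3) holds precisely when
$$w'=\frac{\lambda_1\lambda_2-\lambda_{23}w}{z}+\frac{(w-\lambda_1)(w+\lambda_2)}{z-1},\qquad \frac{C'}C=-\frac{\lambda_2\lambda_3}{z}+\frac{w-\lambda_1\lambda_2}{z-1}.$$
The leading term requires $w(0)=\lambda_1\lambda_2/\lambda_{23}$.

The substitution $w=-\lambda_2+(1-z)H'/H$ turns the first equation into the hypergeometric equation. The required solution is $H={}_2F_1(\lambda_2,\lambda;\lambda_{23};z)$. The coefficient of the product on the three generating vectors is therefore
$$C(z)=\frac{z^{-\lambda_2\lambda_3}(1-z)^{-\lambda_2(\lambda_1+1)}}{{}_2F_1(\lambda_2,\lambda;\lambda_{23};z)}.$$
Related hypergeometric blocks appear in [DK, §5].

At $\lambda=-1$, the denominator is $1-\lambda_2z/\lambda_{23}$. Choose $\lambda_2\notin\mathbb Z$ and a small irrational $\lambda_{23}$ such that $\lambda_3\notin\mathbb Z$ and $|\lambda_{23}/\lambda_2|<\min(\delta,1)$. The simple zero persists for nonintegral $\lambda$ near $-1$, and we can choose such a $\lambda$ with $\lambda_1\notin\mathbb Z$. Then $C$ has a pole in $0<|z|<\min(\delta,1)$, so its series has radius of convergence less than $\delta$. ∎
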